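\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sb}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\Rr}{\mathfrak R}
\newcommand{\s}{\mathfrak s}
\newcommand{\rs}{\underline{\mathfrak s}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\cc}{\mathbf c}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\tht}{\boldsymbol\theta}
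\newcommand{\Pc}{\mathcal P}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\BCF}{\mathbf{CF}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}

\title{A lift of the refined sutured Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Eftekhary associate with a balanced sutured manifold a chain complex over a quotient of the polynomial ring generated by the sutures. In this quotient the monomial $\la(R)$ of each boundary piece $R$ of positive genus is zero, and a further relation is imposed on the planar pieces. We remove all of these relations. Their complex is the reduction of a matrix factorization over the polynomial ring, with $1-\la(R)$ inverted for each piece of genus one, and the filtered homotopy type of this factorization is an invariant. Setting a variable equal to $1$ fills the corresponding suture. We also show in what sense the curvature and the localization are forced.
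\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction and the main results}
The minus version of Heegaard Floer homology \cite{OS1} comes from a chain complex over $\Z[U]$, where the variable counts the passages of a holomorphic disk over a marked point. For links one uses several marked points and several variables \cite{OS2}. Juh\'asz \cite{J1} extended to balanced sutured manifolds the theory in which all variables are zero. Alishahi and Eftekhary \cite{AE} then brought the variables back, one for each suture, at the price of some relations among them. In this paper we remove those relations.

Let $(X,\tau)$ be a connected balanced sutured manifold with sutures $\gamma_1,\dots,\gamma_\kappa$, and let $\overline X$ be obtained by filling the sutures with $2$-handles. We call the components of $\partial X-\tau=\Rr^+\cup\Rr^-$ the \emph{faces}. For a face $R$, let $g(R)$ be its genus, and put $\sigma(R)=1$ if $R\subset\Rr^-$ and $\sigma(R)=-1$ if $R\subset\Rr^+$. In the ring $\PP_\tau=\Z[\la_1,\dots,\la_\kappa]$ set
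\[
\la(R)=\prod_{\gamma_j\subset\partial R}\la_j,\qquad
I_\tau=\big\langle\la(R)\mid g(R)>0\big\rangle,\qquad
W_\tau=\sum_{g(R)=0}\sigma(R)\la(R).
\]
The main theorem of \cite{AE} assigns to each $\s\in\SpinC(\overline X)$ a complex $\CF(X,\tau,\s)$ over
\[
\A_\tau=\PP_\tau\big/\big(I_\tau+\langle W_\tau\rangle\big),
\]
filtered by $\SpinC(X,\tau)$, whose filtered homotopy type is an invariant.

The ideal $I_\tau$ is the serious restriction. A face $R$ gives a class of boundary degenerations of Maslov index $2-2g(R)$. When $g(R)>0$ these can spoil compactness, and the relation $\la(R)=0$ discards every disk from which one could split off. For example, if there is one suture and the faces have positive genus, then $\A_\tau=\Z$ and only the complex of Juh\'asz remains.

We work instead over
\[
\Sb_\tau=\PP_\tau\Big[\frac1{1-\la(R)}\ \Big|\ g(R)=1\Big].
\]
This ring contains $\PP_\tau$, equals it when no face has genus one, and surjects onto $\A_\tau$. A \emph{factorization} of $W_\tau$ is a free $\Z/2$-graded module with an odd endomorphism whose square is $W_\tau$. It has \emph{finite type} if it is a direct summand, up to homotopy, of a finitely generated one.

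A \emph{cut system} $\cc$ consists of $h=\sum_Rg(R)$ disjoint curves which cut each face into a connected planar surface. Adding two parallel sutures along each curve makes all faces planar. Let $C_\cc$ be the Floer complex of the result, summed over all $\SpinC$ classes, with the $2h$ new variables set to zero and no relation imposed on the old ones. Our main result is the following.

\begin{thm}\label{thm:main}
To each connected balanced sutured manifold $(X,\tau)$ and each $\s\in\SpinC(\overline X)$ one can associate a factorization $\BCF(X,\tau,\s)$ of $W_\tau$ over $\Sb_\tau$, of finite type and filtered by $\SpinC(X,\tau)$, with the following properties.
\begin{enumerate}
\item[(a)] Its filtered homotopy type is an invariant of $(X,\tau,\s)$.
\item[(b)] The complex $\BCF(X,\tau,\s)\otimes\A_\tau$ is filtered homotopy equivalent to $\CF(X,\tau,\s)$.
\item[(c)] For every cut system $\cc$, the factorization $C_\cc\otimes\Sb_\tau$ is homotopy equivalent to a sum of $2^h$ shifted copies of $\bigoplus_\s\BCF(X,\tau,\s)$.
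\end{enumerate}
\end{thm}

As in \cite{AE}, signs depend on a coherent system of orientations, which is left out of the notation. Over $\Z$, invariance refers to the finite set of homotopy types produced by these systems. Modulo $2$ there is a single homotopy type.

Every homomorphism from $\Sb_\tau$ to a Noetherian ring which kills $W_\tau$ now gives finitely generated Floer homology modules. If no face is planar, then $W_\tau=0$ and $\BCF$ is itself a chain complex. If all faces have genus at least two, it is a chain complex over the full polynomial ring.

Over $\A_\tau$ one cannot set all the variables of a face of positive genus equal to $1$. For faces of genus at least two this is now possible, and it has the expected meaning. Call $(X,\tau)$ \emph{balanced in the wide sense} if $\partial X\neq\emptyset$, $\chi(\Rr^+)=\chi(\Rr^-)$, and each component of $\partial X$ without sutures has genus at least two and is assigned to $\Rr^+$ or $\Rr^-$. For such a component $\la(R)=1$.

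\begin{thm}\label{thm:filling}
The construction, with properties \textup{(a)} and \textup{(c)}, extends to sutured manifolds which are balanced in the wide sense. If $(X,\tau)$ and the result $(X(j),\tau(j))$ of filling $\gamma_j$ are both of this kind, then
\[
\BCF(X,\tau,\s)\big|_{\la_j=1}\simeq\BCF(X(j),\tau(j),\s)
\]
as factorizations filtered by $\SpinC(X(j),\tau(j))$.
\end{thm}

Thus, when all faces have genus at least two, $\BCF$ interpolates between sutured Floer homology, at $\la_j=0$, and an invariant of $\overline X$ which does not see the sutures, at $\la_j=1$. Example~\ref{ex:knot} shows that the two can differ.

One might hope for a chain complex over $\PP_\tau$ in all cases. The next result shows that neither of our two departures from this hope can simply be dropped.

\begin{prop}\label{prop:sharp}
\textup{(1)} Suppose that all faces are planar, $W_\tau\ne0$, and $\SFH(X,\tau,\s;\Ft)\ne0$. Then $\CF(X,\tau,\s)$ is not homotopy equivalent to the reduction of a chain complex of finite type over $\PP_\tau$.

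\textup{(2)} There is a balanced sutured manifold, with one suture and two faces of genus one, for which no complex over $\PP_\tau$ has property \textup{(c)} with $\PP_\tau$ in place of $\Sb_\tau$.
\end{prop}

We do not treat naturality. We also do not prove that $\BCF$ has a finitely generated model over $\Sb_\tau$. Modulo any power of $I_\tau$ it has one, on the same generators as the complex of \cite{AE} (Theorem~\ref{thm:compare}).

\subsection{Previous results and the history}
In \cite{AE2}, Alishahi and Eftekhary made their invariant natural and functorial over $\Ft$. Both kinds of relations are retained there, as the definition of a coloring. For links, where all faces are planar, Zemke \cite{Z} drops the relation $W_\tau=0$ and works with a curved complex. Abouzaid and Manolescu \cite{AM} construct canonical signs for closed manifolds, for links, and for the sutured theory of Juh\'asz. To our knowledge, the relations coming from faces of positive genus have not been removed before.

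Floer groups attached to boundary surfaces of higher genus can also be obtained by closing up the manifold, as in Kronheimer--Mrowka \cite{KM} and Lekili \cite{Le}. In Lekili's work genus one calls for twisted coefficients, which is analogous to our localization.

The argument uses several known ideas. Adding two sutures along a curve is a non-separating version of the simple stabilization of \cite{AE}, and of the quasi-stabilization of Manolescu--Ozsv\'ath \cite{MO} and Zemke \cite{Z}. Our neck stretching follows theirs. The operators $\Phi_i$ and $\Psi_i$ below are the basepoint maps of Sarkar \cite{Sa} and Zemke \cite{Z}. Eliminating two variables from a potential $W+uv$ is Kn\"orrer periodicity \cite{Kn}, and doing so with a Clifford idempotent is an idea of Dyckerhoff--Murfet \cite{DM} and Murfet \cite{Mu}. The triangle maps which compare two cut systems are of the kind used in the surgery triangle of \cite{AE}.

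\subsection{Outline of the paper}
Section~\ref{sec:back} introduces cut systems and their Heegaard diagrams, and Section~\ref{sec:alg} contains the algebra. Section~\ref{sec:adm} states what we need from \cite{AE}, which is the case of planar faces. In Section~\ref{sec:def} we define $\BCF$ as a summand of $C_\cc$. No curve counted in this definition can have a bubble of non-positive index. Section~\ref{sec:inv} proves that the summand does not depend on $\cc$, and Section~\ref{sec:stab} identifies its reduction with the complex of \cite{AE}. Section~\ref{sec:special} proves the remaining statements.

\section{Background on sutured manifolds}\label{sec:back}
\subsection{Heegaard diagrams}
We follow the conventions of \cite[Section 2]{AE}. Numbered references to \cite{AE} are to its first arXiv version. Unless stated otherwise, $(X,\tau)$ is connected and balanced in the wide sense.

A diagram is a tuple $H=(\Sigma,\al,\be,\z)$, where $\Sigma$ is closed, $|\al|=|\be|=\ell$, and $z_j\in\z$ corresponds to $\gamma_j$. A face $R$ in $\Rr^-$ (respectively $\Rr^+$) corresponds to a component $A_R$ of $\Sigma-\al$ (respectively $\Sigma-\be$).

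We identify a class of disks or polygons with its domain. For a non-negative domain $\phi$ put $\la(\phi)=\prod\la_j^{n_{z_j}(\phi)}$. A periodic domain $\Pc$ gives a class $[\Pc]\in H_2(\overline X)$. At a generator in the class $\s$ its Maslov index is $\langle c_1(\s),[\Pc]\rangle$. In particular $\mu(A_R)=2-2g(R)$.

We grade $\PP_\tau$ by $H^2(X,\partial X)$, with $\deg\la_j=\PD[\gamma_j]$. Each $\la(R)$ has degree zero, so $\Sb_\tau$ is graded too. A generator $\x$ has a class $\rs(\x)\in\SpinC(X,\tau)$. The difference $\rs(\x)-\rs(\y)$ is dual to the usual class $\epsilon(\x,\y)\in H_1(X)$, which is represented by arcs in $\al$ and $\be$ joining $\x$ to $\y$.

\subsection{Cut systems}
A \emph{cut system} $\cc=\{c_1,\dots,c_h\}$ is a collection of disjoint co-oriented simple closed curves in the faces, such that each face $R$ contains $g(R)$ of them and their complement in $R$ is connected. A \emph{simple move} replaces one curve by a curve which crosses it once and misses the others. We use the following theorem of Hatcher and Thurston, in the form proved by Wajnryb \cite[Section 2]{Wa}.

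\begin{thm}\label{thm:HT}
On a compact connected oriented surface, possibly with boundary, any two cut systems are related by isotopies, simple moves and changes of co-orientation.
\end{thm}

Let $\tau_\cc$ be obtained from $\tau$ by adding the two boundary circles of an annular neighborhood of each $c_i$. The annulus receives the sign opposite to that of the surrounding face. Then $(X,\tau_\cc)$ is balanced in the usual sense and all its faces are planar.

Call the two new variables $u_i$ and $v_i$, with $u_i$ on the positive side of $c_i$. We refer to them as \emph{auxiliary}, and write $\m$ for the ideal they generate. The potential of $\tau_\cc$ is
\begin{equation}\label{eq:pot}
W_{\tau_\cc}=W_\tau+\sum_{g(R)>0}\sigma(R)\Big(\la(R)\prod_{c_i\subset R}u_iv_i-\sum_{c_i\subset R}u_iv_i\Big).
\end{equation}
Hence $W_{\tau_\cc}\equiv W_\tau+\sum\eta_iu_iv_i$ modulo $\m^3$, where for $c_i\subset R$
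\[
\eta_i=\begin{cases}-\sigma(R)&\text{if }g(R)\ge2,\\ -\sigma(R)\,(1-\la(R))&\text{if }g(R)=1.\end{cases}
\]
Each $\eta_i$ is a unit of $\Sb_\tau$. This is the only reason for the localization.

\subsection{Stabilized diagrams and relative $\SpinC$ structures}
Let $H$ be a diagram for $(X,\tau)$. After an isotopy, a curve $c_i\subset R$ may be drawn in $A_R-\z$. Choose $p_i\in c_i$ away from all other curves, and a small disk $O_i$ around $p_i$ with boundary $s_i$. Place marked points $u_i$ and $v_i$ in the two halves of $O_i-c_i$. If $R\subset\Rr^-$, add $c_i$ to $\al$ and $s_i$ to $\be$. If $R\subset\Rr^+$, do the reverse. Call the result $H_\cc$.

The strip between $u_i$ and $v_i$ gives a $1$-handle which cancels the $2$-handle along $c_i$, and the $2$-handle along $s_i$ fills the remaining hole. So $H_\cc$ is a diagram for $(X,\tau_\cc)$.

The circle $s_i$ meets only $c_i$, in two points $\theta_i$ and $\bar\theta_i$. We name them so that the half of $O_i$ containing $u_i$ is a bigon from $\theta_i$ to $\bar\theta_i$. The other half is a bigon from $\bar\theta_i$ to $\theta_i$. A generator of $H_\cc$ is a generator of $H$ together with one of these two points for each $i$. Put $\tht=(\theta_1,\dots,\theta_h)$.

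For a class $\psi$ of disks, let $m_i^u$ and $m_i^v$ be its multiplicities just outside the two halves of $O_i$. The corner conditions give
\begin{equation}\label{eq:corner}
\big(n_{u_i}-m_i^u\big)-\big(n_{v_i}-m_i^v\big)=
\begin{cases}1&\text{if $\psi$ changes $\theta_i$ to $\bar\theta_i$},\\
-1&\text{if $\psi$ changes $\bar\theta_i$ to $\theta_i$},\\
0&\text{otherwise.}\end{cases}
\end{equation}

A Morse function for $H_\cc$ is obtained from one for $H$ by a standard change near each $c_i$, in a collar of $\partial X$. The change creates two critical points, joined by the flow lines $\theta_i$ and $\bar\theta_i$. Modifying the gradient along $\theta_i$ gives a nowhere zero field on the collar. Gluing on this field defines an $H^2(X,\partial X)$-equivariant bijection
\[
\jmath:\SpinC(X,\tau)\to\SpinC(X,\tau_\cc),\qquad\jmath(\rs(\x))=\rs(\x\times\tht),
\]
which does not depend on $H$. We identify the two sets by $\jmath$. Let $\s_\cc$ be the class, on the manifold obtained by filling all sutures of $\tau_\cc$, which is determined by the relative classes in $\s$.

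Call a domain \emph{special} if it has multiplicity zero at all auxiliary points.

\begin{lem}\label{lem:special}
The map $\phi\mapsto\phi'=\phi-\sum n_{p_i}(\phi)O_i$ is a bijection from $\pi_2(\x,\y)$ to the set of special classes in $\pi_2(\x\times\tht,\y\times\tht)$. It preserves non-negativity, $\la$ and the Maslov index. Likewise, special periodic domains of $H_\cc$ correspond to periodic domains $\Pc$ of $H$, and have index $\langle c_1(\s),[\Pc]\rangle$ in the class $\s_\cc$.
\end{lem}

\begin{proof}
For a special class from $\x\times\tht$ to $\y\times\tht$, equation \eqref{eq:corner} gives $m_i^u=m_i^v$. So its boundary contains no part of $c_i$, and adding $\sum m_i^uO_i$ gives a class of $H$. In Lipshitz's index formula \cite{Lip}, removing $m$ copies of $O_i$ lowers the Euler measure by $m$ and adds two corner terms equal to $m/2$. The last statement follows in the same way, because $\jmath$ changes vector fields only in a collar of the boundary.
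\end{proof}

\section{Algebra input}\label{sec:alg}
\subsection{Filtered factorizations}
Let $\mathbb B$ be a commutative ring graded by $H^2(X,\partial X)$, and let $W\in\mathbb B$ have degree zero. Following the terminology of \cite{AE}, we call a factorization of $W$ \emph{filtered} if it has a compatible grading by $\SpinC(X,\tau)$ which its differential preserves.

Chain maps and homotopies are defined as for complexes, with the usual signs for odd maps. We write $\simeq$ for homotopy. Parities are only relative, so a filtered homotopy equivalence may be odd.

The homotopy category of filtered factorizations is triangulated and has countable direct sums. Hence every idempotent in it has an image, which is unique up to filtered homotopy equivalence \cite[Proposition 3.2]{BN}. Images commute with change of rings.

\subsection{The Clifford idempotent}
Let $(E,D)$ be a finitely generated filtered factorization of $W_{\tau_\cc}$, over polynomials or power series in the auxiliary variables with coefficients in $\PP_\tau$. Write
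\[
D\equiv d+\sum_{i=1}^h(u_i\Phi_i+v_i\Psi_i)\pmod{\m^2},\qquad C=(E/\m E,d).
\]
By \eqref{eq:pot}, the terms of order zero and one in $D^2$ say that $C$ is a factorization of $W_\tau$ and that $\Phi_i$ and $\Psi_i$ are odd chain maps. The terms of order two say that
\begin{equation}\label{eq:cliff}
\begin{gathered}
\Phi_i^2\simeq\Psi_i^2\simeq0,\qquad
\Phi_i\Phi_j+\Phi_j\Phi_i\simeq\Psi_i\Psi_j+\Psi_j\Psi_i\simeq0,\\
\Phi_i\Psi_j+\Psi_j\Phi_i\simeq\delta_{ij}\eta_i .
\end{gathered}
\end{equation}
On $C\otimes\Sb_\tau$ define maps of degree zero by
\[
e_i=\eta_i^{-1}\Psi_i\Phi_i,\qquad e=e_1\cdots e_h .
\]

\begin{lem}\label{lem:cliff}
\textup{(1)} Up to homotopy, the $e_i$ are commuting idempotents. The map $\Phi_i$ is an equivalence from the image of $e_i$ to that of $1-e_i$, and commutes with the other $e_j$. Consequently $C\otimes\Sb_\tau$ is a sum of $2^h$ shifted copies of the image of $e$.

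\textup{(2)} A filtered homotopy equivalence $E/\m^2E\to E'/\m^2E'$ induces one between the images of $e$ and $e'$. The same holds after any change of the base ring in which the $\eta_i$ become units.
\end{lem}

\begin{proof}
By \eqref{eq:cliff} we have $\Phi_i\Psi_i\Phi_i\simeq\eta_i\Phi_i$ and $1-e_i\simeq\eta_i^{-1}\Phi_i\Psi_i$. So $e_i$ is idempotent, and $\eta_i^{-1}\Psi_i$ inverts $\Phi_i$ between the two images. Operators with different indices anticommute, which gives the rest of (1).

For (2), let $f$ be the constant term of the equivalence. The coefficients of $u_i$ and $v_i$ in the chain map equation give $\Phi_i'f\simeq\pm f\Phi_i$ and $\Psi_i'f\simeq\pm f\Psi_i$, with the same sign. Hence $e_i'f\simeq fe_i$.
\end{proof}

The following criterion will be used to compare two cut systems.

\begin{lem}\label{lem:criterion}
Let $C$ and $C'$ arise as above, with the same units $\eta_i$. Let $F:C\to C'$ be a filtered chain map such that
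\[
F\Phi_1\simeq0,\qquad\Psi_1'F\simeq0,\qquad Fe_j\simeq e_j'F\quad(j>1).
\]
Suppose that there are chain maps $G,G':C'\to C$ with $GF\simeq\Phi_1$ and $FG'\simeq\Psi_1'$. Then $F$ induces a filtered homotopy equivalence between the images of $e$ and $e'$.
\end{lem}

\begin{proof}
The first two relations and \eqref{eq:cliff} give $F\simeq Fe_1\simeq e_1'F$. So $F$ defines a map from the image of $e_1$ to that of $e_1'$. It has a left and a right inverse, because
\[
(\eta_1^{-1}\Psi_1G)F\simeq e_1,\qquad F(\eta_1^{-1}G'\Phi_1')\simeq e_1'.
\]
Taking components of degree zero, we may assume that these inverses and the homotopies are filtered. This equivalence intertwines the remaining idempotents, so it restricts to the images of $e$ and $e'$.
\end{proof}

\section{Admissible Heegaard diagrams}\label{sec:adm}
\subsection{Admissibility with respect to an ideal}
\begin{defn}
Let $J\subset\PP_\tau$ be a monomial ideal. A diagram is \emph{$(\s,J)$-admissible} if $\la(\Pc)\in J$ for every non-zero periodic domain $\Pc\ge0$ with $\langle c_1(\s),[\Pc]\rangle=0$.
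\end{defn}

The admissibility of \cite[Definition 4.1]{AE} is the case $J=I_\tau$. If all faces are planar, this is the case $J=0$.

\begin{lem}\label{lem:finite}
In an $(\s,J)$-admissible diagram, fix generators $\x,\y$ in the class $\s$ and integers $k$ and $N\geq1$. Only finitely many $\phi\in\pi_2(\x,\y)$ satisfy $\phi\ge0$, $\mu(\phi)=k$ and $\la(\phi)\notin J^N$.
\end{lem}

\begin{proof}
By Dickson's lemma, an infinite set of non-negative domains contains a strictly increasing sequence $\phi_0<\phi_1<\cdots$. Its successive differences are non-negative periodic domains of index zero, so their monomials lie in $J$. Hence $\la(\phi_N)\in J^N$.
\end{proof}

\subsection{The case of planar faces}
A \emph{coherent system of orientations} orients the determinant lines of all classes of disks, compatibly with juxtaposition. For a planar face $R$, let $\n(R)$ be the signed count of boundary degenerations with domain $A_R$. It is $0$ if $R$ is the only face on its side, and $\pm1$ otherwise \cite[Theorem 5.5]{OS2}, \cite[Lemma 5.2]{AE}. We call the system \emph{normalized} if no $\n(R)$ equals $-1$. The systems of \cite[Definition 5.3]{AE} exist and are normalized.

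\begin{thm}[Alishahi--Eftekhary]\label{thm:planar}
Let $(X,\tau)$ be balanced, with only planar faces, and let $\s\in\SpinC(\overline X)$.
\begin{enumerate}
\item Any diagram becomes $(\s,0)$-admissible after finger moves of $\be$, or of $\al$, which create intersection points and cancel none. These moves may be chosen to avoid the marked points and any given small disk which misses the moving curves.
\item For such a diagram and a coherent system, the map
\[
D\x=\sum_{\y}\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\#\Mh(\phi)\,\la(\phi)\,\y
\]
on the free $\PP_\tau$-module generated by the points in the class $\s$ satisfies $D^2=\sum_R\sigma(R)\n(R)\la(R)$. For a normalized system it defines a filtered factorization $E(X,\tau,\s)$ of $W_\tau$.
\item The set of filtered homotopy types obtained from normalized systems is an invariant of $(X,\tau,\s)$.
\item For an $(\s,J)$-admissible diagram, the same formula computes the reduction of $E(X,\tau,\s)$ modulo $J^N$, for every $N$.
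\item For collections of curves with planar complementary components, the counts of triangles and quadrilaterals satisfy the usual associativity relations whenever the sums involved are finite.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Lemma 4.5]{AE}. The isotopies there are supported near finitely many arcs and circles, which can be pushed off a small disk.

Parts (2), (3) and (5) are Theorems 5.7, 5.9 and 6.8 of \cite{AE}, where they are stated over $\PP_\tau/\langle W_\tau\rangle$. The relation $W_\tau=0$ is used only to pass from the formula in (2) to $D^2=0$. Indeed, boundary degenerations and spheres have index at least two, so they do not occur in the moduli spaces which give the continuation, triangle and quadrilateral identities. Those identities, and the identification of moduli spaces under stabilization, hold separately for each vector of multiplicities at $\z$. The model computation for a handleslide \cite[Section 6.2]{AE} involves no relation when the faces are planar. For links, the same observation appears in \cite[Lemma 2.1 and Section 3]{Z}.

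Part (4) is the usual comparison of weak and strong admissibility; compare \cite[Remark 4.3]{AE}. Apply the finger moves in (1). Each preserves $(\s,J)$-admissibility, since a periodic domain which is non-negative after the move was non-negative before it. The continuation maps and homotopies for such a move \cite[Section 7.3]{OS1} count classes which are non-negative in the diagram before the move. By Lemma~\ref{lem:finite} they are defined modulo $J^N$.
\end{proof}

\subsection{Orientation issues}\label{sub:or}
It is convenient to orient all polygons at once. Lie group Pin structures on the tori do this, compatibly with the associativity relations \cite[Sections 11 and 12]{Se}, \cite{AM}. For a finite set $\w$ of points away from the curves, let $\mathfrak o_\w$ be the system obtained by multiplying these orientations by $(-1)^{n_\w}$.

Up to changing the signs of generators, every coherent system has this form. Indeed, two systems differ by a homomorphism from the periodic domains to $\{\pm1\}$. The periodic domains form a direct summand of the group of all domains, so the homomorphism extends to that group and equals $(-1)^{n_\w}$ for some $\w$. Each point of $\w$ can be placed anywhere in its region.

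\section{The factorization associated with a balanced sutured manifold}\label{sec:def}
Choose a cut system $\cc$, and apply the construction of Section~\ref{sec:alg} to
\[
E=E(X,\tau_\cc,\s_\cc),
\]
with a normalized system. The factorization $C=E/\m E$ is filtered by $\SpinC(X,\tau)$ through $\jmath$, and its differential involves only the $\la_j$. It is therefore a direct sum of pieces indexed by classes in $\SpinC(\overline X)$. Let $C(\s)$ be the piece indexed by $\s$. Since $e$ has degree zero, it preserves $C(\s)\otimes\Sb_\tau$.

\begin{defn}
$\BCF(X,\tau,\s)$ is the image of $e$ on $C(\s)\otimes\Sb_\tau$.
\end{defn}

This is a filtered factorization of $W_\tau$ of finite type. Lemma~\ref{lem:cliff}(1) gives Theorem~\ref{thm:main}(c).

\begin{prop}\label{prop:easy}
The filtered homotopy type of $\BCF(X,\tau,\s)$ depends only on the isotopy class of $\cc$, and not on its co-orientation. It can be computed from any $(\s_\cc,\m)$-admissible diagram for $(X,\tau_\cc)$.
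\end{prop}

\begin{proof}
Apart from the co-orientation, this follows from Theorem~\ref{thm:planar}(3),(4) and Lemma~\ref{lem:cliff}(2). Reversing the co-orientation of $c_i$ exchanges $\Phi_i$ and $\Psi_i$, so it replaces $e_i$ by $1-e_i$. It also exchanges $\theta_i$ and $\bar\theta_i$, so it changes $\jmath$ by $-\deg u_i$. This is the degree of $\Phi_i$. By Lemma~\ref{lem:cliff}(1), $\Phi_i$ is the required equivalence.
\end{proof}

\section{Invariance of the filtered homotopy type}\label{sec:inv}
By Theorem~\ref{thm:HT}, it remains to compare cut systems $\cc=\{c,c_2,\dots,c_h\}$ and $\cc'=\{c',c_2,\dots,c_h\}$, where $c$ and $c'$ cross once. We assume that they lie in $\Rr^-$. The other case follows by exchanging the roles of the $\alpha$ and $\beta$ curves.

\subsection{Heegaard diagrams for a simple move}
Start with a diagram $H$ for $(X,\tau)$ which has at least one generator $\x_0$. Form $H_\cc$ and $H_{\cc'}$ using the crossing point of $c$ and $c'$ as $p_1$. The two diagrams have the same $\beta$ curves, which we now call $\be$.

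Let $U$ be a smaller disk around $p_1$. In place of $u_1$ and $v_1$, put marked points $q_1,\dots,q_4$ in the four quadrants of $U$, in cyclic order. Number them so that $q_1,q_2$ are on the positive side of $c$ and $q_1,q_4$ are on the positive side of $c'$. We use the same letters for their variables, so that
\begin{equation}\label{eq:subst}
(u_1,v_1)=(q_1q_2,\,q_3q_4)\ \text{ for }\cc,\qquad
(u_1,v_1)=(q_1q_4,\,q_2q_3)\ \text{ for }\cc'.
\end{equation}
The $q_k$ now count as auxiliary. We work over the ring of power series in the auxiliary variables with coefficients in $\PP_\tau$.

By Theorem~\ref{thm:planar}(1), we may apply finger moves to $\be$, away from $U$, which make $H_\cc$ $(\s_\cc,0)$-admissible. Next choose four collections $\al_{-1},\al_0,\al_1,\al_2$ as follows.
\begin{itemize}
\item Each contains a small Hamiltonian translate of every $\alpha$ curve common to $H_\cc$ and $H_{\cc'}$. Any two translates of a curve meet twice, and any three are in the standard position of \cite[Section 9]{OS1}.
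\item The remaining curve is $c$ in $\al_0$, and $c'$ in $\al_1$. In $\al_2$ it is a small translate of $c$, and in $\al_{-1}$ it is a small translate of $c'$.
\item For $i=0,1$, call the remaining curves of $\al_{i-1},\al_i,\al_{i+1}$ respectively $a,b,\tilde a$. We require that $a$ and $\tilde a$ meet in exactly two points, both in $U$, and that $b$ passes between these points.
\end{itemize}
Thus $a$ and $\tilde a$ bound a short bigon $B\subset U$, which $b$ cuts in half, and a long bigon $B'$. We arrange that $B$ lies on the positive side of $a$, and hence on the negative side of $\tilde a$. Both bigons run from one intersection point $x^+$ to the other, $x^-$.

Regions between translates of a curve, and domains supported in them, are called \emph{thin}. Thin regions contain no marked points. Given a normalized system for $H_\cc$, we write it as $\mathfrak o_\w$ with $\w$ outside $U$ and outside the thin regions. We use $\mathfrak o_\w$ for all polygons.

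A special periodic domain of $H_i=(\Sigma,\al_i,\be)$ has neither $c$ nor $c'$ in its boundary. So these domains are the same for all $i$, up to thin ones. By Lemma~\ref{lem:special}, each $H_i$ is admissible with respect to $\m$, in every class for which they have index $\langle c_1(\s),\cdot\,\rangle$. Let $(E_i,D_i)$ be generated by all the points in these classes, and put $C_i=E_i/\m E_i$. The index of a special periodic domain can be computed at either of the two vertices of a polygon which lie on $\be$. Hence polygon maps respect this choice of generators.

\begin{lem}\label{lem:polyfinite}
Consider triangles or quadrilaterals with one side on $\be$ and the other sides on two or three of $\al_{i-1},\al_i,\al_{i+1}$. Fix their vertices, with those on $\be$ chosen as above, their index, and their multiplicities at the auxiliary points. Then only finitely many such classes are non-negative.
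\end{lem}

\begin{proof}
Otherwise, by Dickson's lemma, two of them differ by a non-zero domain $\Pc\ge0$. It vanishes at $q_1,\dots,q_4$, so the translates of $c$ have total multiplicity zero in $\partial\Pc$, and so do those of $c'$. Therefore $\Pc$ is the sum of a thin periodic domain and a special periodic domain $\mathcal Q$ of $H_0$.

Each region of $H_0$ has a point outside the thin regions, so $\mathcal Q\ge0$. Thin periodic domains have index zero, so $\mathcal Q$ has index zero, and admissibility gives $\mathcal Q=0$. Finally, a non-zero thin periodic domain has multiplicities of both signs. This is a contradiction.
\end{proof}

\subsection{The model computations}
Let $\Theta_i$ be the top generator for the pair $(\al_i,\al_{i+1})$. It consists of the crossing point of the two remaining curves and the top point on each pair of translates. For the pair $(\al_{i-1},\al_{i+1})$, let $\Theta^+$ be the top generator, and let $\Theta^-$ be obtained from it by replacing $x^+$ with $x^-$.

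\begin{lem}\label{lem:model}
\textup{(1)} Each $\Theta_i$ is a cycle.

\textup{(2)} If an additional marked point with variable $t$ is placed in $B$, the differential of $\Theta^+$ is $\pm(1-t)\Theta^-$.

\textup{(3)} The triangle product of $\Theta_{i-1}$ and $\Theta_i$ is $\pm\Theta^-$.
\end{lem}

\begin{proof}
Since $c\cdot c'=\pm1$, every class in these diagrams is a thin class plus a combination $\sum k_RA_R$ of the components of the complement of one collection. If the class is non-negative, then all $k_R\ge0$. All these components are planar, so they contribute $2\sum k_R$ to the index.

Suppose that the output has $k$ coordinates at bottom points. A thin disk starting at the top generator has index $k$. So the non-negative classes of index one are the thin bigons. They come in pairs with opposite signs, and only $B$ covers $t$. This proves (1) and (2).

In (3), the half of $B$ adjacent to $x^-$ is a triangle $\Delta$ of index zero. A thin triangle class therefore has index $k-1$, and index zero forces $k=1$ and all $k_R=0$. Near $a$, the thin classes with output $x^+$ are $\Delta-B+n(B'-B)$, and none of these is non-negative. Those with output $x^-$ are $\Delta+n(B'-B)$, and only $n=0$ is non-negative. So the output is $\Theta^-$. The only class is the union of $\Delta$ with the standard small triangles on the other curves, and it counts $\pm1$.
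\end{proof}

The square of the differential for $(\al_i,\al_{i+1})$ is the difference of the sums $\sum\n(R)\la(A_R)$ for the two collections. By (1) this difference is zero. Distinct components have distinct monomials, so the signs $\n(R)$ agree. Thus $\mathfrak o_\w$ is normalized on every $H_i$, and $E_0$ and $E_1$ compute $\BCF$ for $\cc$ and $\cc'$ by Proposition~\ref{prop:easy}.

\subsection{The triangle maps and the invariance}
Counting triangles with a vertex at $\Theta_i$ gives chain maps
\[
F_i:E_i\to E_{i+1},\qquad i=-1,0,1.
\]
The corner at the crossing point forces
\begin{equation}\label{eq:quad}
n_{q_2}+n_{q_4}-n_{q_1}-n_{q_3}=\pm1 .
\end{equation}
The sign is the same for all triangles counted by $F_0$, and is the opposite one for $F_{\pm1}$. We are free to choose the co-orientation of $c'$, and we choose it so that the sign for $F_0$ is positive. In particular, no $F_i$ has a constant term. The terms of lowest order are
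\[
F_0=q_2F+q_4(\cdots)+\cdots,\quad F_1=q_1G+q_3(\cdots)+\cdots,\quad F_{-1}=q_1(\cdots)+q_3G'+\cdots.
\]
Here $F:C_0\to C_1$, $G:C_1\to C_2$ and $G':C_{-1}\to C_0$ are chain maps.

\begin{prop}\label{prop:compose}
Let $i\in\{0,1\}$, and let $(u,v)$ be the pair of monomials in \eqref{eq:subst} which belongs to $E_{i-1}$ and $E_{i+1}$. There is an isomorphism $f_i:C_{i-1}\to C_{i+1}$ such that the coefficients of $u$ and $v$ in $F_iF_{i-1}$ are homotopic to $\pm f_i\Phi_1$ and $\pm\Psi_1f_i$, respectively.
\end{prop}

\begin{proof}
Place a marked point $t$ in $B$. Let $f^t,g^t:E_{i-1}\to E_{i+1}$ count triangles with a vertex at $\Theta^+$ and $\Theta^-$, respectively. Let $f$ and $g$ be their values at $t=1$, and let $f_i$ be the constant term of $f$. Choose parities so that $f$ is even.

\emph{Step 1: $f_i$ is an isomorphism.} Thin triangles contribute the nearest point bijection, with signs \cite[Section 9]{OS1}. Any other class counted by $f_i$ is a thin class juxtaposed with a non-zero, non-negative, special class of index zero in $H_{i-1}$. A long enough sequence of such classes would visit some generator twice, and so would produce a periodic domain forbidden by admissibility. Hence $f_i$ is the signed nearest point bijection composed with a unipotent map.

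\emph{Step 2: a formula for the composition.} In $H_{i-1}$ the point $t$ lies in the same region as the points which make up $u$. In $H_{i+1}$ it lies in the same region as those which make up $v$. So Lemma~\ref{lem:model}(2) gives
\[
D_{i+1}(u,tv)\,f^t-f^t\,D_{i-1}(tu,v)=\pm(1-t)\,g^t .
\]
Differentiate at $t=1$, and put $K=\partial_tf^t|_{t=1}$. This gives
\[
\pm g=(v\partial_vD_{i+1})f-f(u\partial_uD_{i-1})+D_{i+1}K-KD_{i-1}.
\]
Let $L$ count quadrilaterals with vertices at $\Theta_{i-1}$ and $\Theta_i$. Associativity and Lemma~\ref{lem:model}(3) give $\pm F_iF_{i-1}\pm g=D_{i+1}L-LD_{i-1}$. With $K'=K\pm L$ we obtain
\begin{equation}\label{eq:key}
\pm F_iF_{i-1}=(v\partial_vD_{i+1})f-f(u\partial_uD_{i-1})+D_{i+1}K'-K'D_{i-1}.
\end{equation}

\emph{Step 3: $K'$ has no constant term.} At each of $x^\pm$, one pair of opposite quadrants lies in $B$ and $B'$. The other pair lies in regions containing points $q_k$. Consider a non-negative class which vanishes at all the $q_k$ and has no vertex at one of $x^\pm$. The two pairs of quadrants at that point have the same total multiplicity, so all four multiplicities are zero.

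A triangle counted by the constant term of $f^t$ has no vertex at $x^-$. It therefore has multiplicity zero on $B$, and does not contribute to $K$. A quadrilateral counted by the constant term of $L$ has no vertex at $x^+$ or $x^-$. It therefore vanishes on both halves of $B$, and so on all four quadrants at $a\cap b$. This is impossible, since $a\cap b$ is one of its vertices.

Now take the coefficient of $u$ in \eqref{eq:key}. The only monomials of $D_{i\pm1}$ which divide $u$ are $1$ and $u$. By Step 3, the last two terms contribute just $dK'_u-K'_ud$, where $K'_u$ is the coefficient of $u$ in $K'$. The first two terms contribute $-f_i\Phi_1$. In the same way, the coefficient of $v$ is $\Psi_1f_i+dK'_v-K'_vd$.
\end{proof}

\begin{lem}\label{lem:degree}
The map $F$ preserves the filtration by $\SpinC(X,\tau)$.
\end{lem}

\begin{proof}
Before the finger moves, the quadrant of $O_1$ containing $q_2$ is a triangle. By \eqref{eq:subst}, it shares its input vertex with the $u_1$-bigon of $H_\cc$, and its output vertex with the $v_1$-bigon of $H_{\cc'}$. Together with thin triangles on the other curves, it therefore gives a class $\psi_0$ from $\x_0\times\tht$ to the corresponding generator $\x_0\times\tht'$ of $H_{\cc'}$. Both generators have the class $\rs(\x_0)$. They and $\psi_0$ persist under the finger moves.

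Let $\psi$ be a class from $\x$ to $\y$ counted by $F$. Then $\psi-\psi_0$ vanishes on $U$ and at all auxiliary points. Its boundary is the difference of two cycles which avoid $U$ and represent $\epsilon(\x,\x_0\times\tht)$ and $\epsilon(\y,\x_0\times\tht')$. Away from $U$, the two diagrams give the same embedding of the punctured surface in $X$. So this difference equals $\sum n_{z_j}(\psi)[\gamma_j]$ in $H_1(X)$. In other words, $\rs(\x)=\rs(\y)+\deg\la(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
We check the hypotheses of Lemma~\ref{lem:criterion} for $F$. Consider the equation $D_1F_0=\pm F_0D_0$, and use \eqref{eq:subst} and \eqref{eq:quad}.
\begin{itemize}
\item The coefficient of $q_1q_2^2$ gives $F\Phi_1\simeq0$.
\item The coefficient of $q_2^2q_3$ gives $\Psi_1F\simeq0$.
\item For $j>1$, the coefficients of $q_2u_j$ and $q_2v_j$ show that $F$ commutes with $\Phi_j$ and $\Psi_j$, up to homotopy and a common sign. So it commutes with $e_j$ up to homotopy.
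\end{itemize}
The coefficient of $q_1q_2$ in $F_1F_0$ is $GF$, and that of $q_2q_3$ in $F_0F_{-1}$ is $FG'$. Proposition~\ref{prop:compose} now gives
\[
(f_1^{-1}G)F\simeq\pm\Phi_1,\qquad F(G'f_0^{-1})\simeq\pm\Psi_1 .
\]
By Lemmas~\ref{lem:criterion} and~\ref{lem:degree}, $F$ induces a filtered homotopy equivalence between the images of $e$, which respects the pieces indexed by $\s$.

So every homotopy type obtained from $\cc$ is also obtained from $\cc'$. The converse holds by symmetry. Theorem~\ref{thm:HT} and Proposition~\ref{prop:easy} complete the proof.
\end{proof}

\section{Stabilization along a cut system}\label{sec:stab}
In this section $(X,\tau)$ is balanced in the usual sense. We assume $h>0$, since otherwise Theorem~\ref{thm:main}(b) is immediate.

Let $H$ be an $(\s,I_\tau)$-admissible diagram; one exists by \cite[Lemma 4.5]{AE}. After finger moves, we may assume that every component of $\Sigma-\al$ meets every component of $\Sigma-\be$. By Lemma~\ref{lem:special}, the diagram $H_\cc$ is $(\s_\cc,I_\tau+\m)$-admissible.

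\subsection{The analytic input}
We use the cylindrical formulation \cite{Lip}, in which disks are replaced by curves in $\Sigma\times\D$, where $\D=[0,1]\times\mathbb R$. View $H_\cc$ as lying on the connected sum of $\Sigma$ with spheres $S_1,\dots,S_h$. The $i$th neck is a circle slightly larger than $s_i$, and $c_i$ crosses it twice.

Identify $S_i$ with $\mathbb C\cup\{\infty\}$ so that $s_i$ is the unit circle, $c_i$ is the real line, $\theta_i=1$, and the neck is attached at $0$. Use the split complex structure on $S_i\times\D$. On $\Sigma\times\D$ use a generic structure which is split near the $p_i$.

As the necks become infinitely long, curves in a fixed class have a subsequence converging to a broken curve. Its components lie over $\Sigma$, over the necks, and over the $S_i$. Their asymptotics match, and their domains add up to the given class. This is the compactness statement used for quasi-stabilization in \cite{MO} and \cite[Section 5]{Z}. Call a component \emph{vertical} if its projection to $\D$ is constant.

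\begin{lem}\label{lem:limit}
In each story of such a limit, the non-vertical components have degree $\ell$ over $\D$ in $\Sigma$, degree one in each $S_i$, and degree zero in the necks. The part of the domain in $\Sigma$ is a sum of domains of holomorphic strips of $H$ and a non-negative combination of the $A_R$. In particular, $m_i^u=m_i^v$ for all $i$.
\end{lem}

\begin{proof}
The total degree is $\ell+h$, and the boundary covers each $\alpha$ or $\beta$ curve once over the corresponding side of $\D$. The degree in $S_i$ is at least one, because $S_i$ contains all of $s_i$. The degree in $\Sigma$ is at least $\ell$, because $\Sigma$ contains the $\ell$ old curves on each side. So equality holds throughout.

It follows that the boundary of the non-vertical part in $\Sigma$ lies entirely on the old curves, and this part is a holomorphic strip of $H$. A vertical component in $\Sigma$ is closed, or has boundary on the old curves and cut curves of one side only. The cut curves do not disconnect any $A_R$, so its domain is a non-negative combination of the $A_R$. Neither kind of domain jumps across $c_i$.
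\end{proof}

\begin{lem}\label{lem:count}
Let $\phi\ge0$ be a class of index one in $H$, such that $\phi\ge A_R$ holds for no face $R$ of positive genus. For long necks there is a bijection $\Mh(\phi')\cong\Mh(\phi)$. A coherent system for $H_\cc$ induces one for $H$, for which all these bijections preserve signs.
\end{lem}

\begin{proof}
Consider a limit of curves in the class $\phi'$. Its part in $\Sigma$ has domain $\phi$. By hypothesis, only planar $A_R$ can occur in its vertical components, and each has index two. The strips have non-negative index and the total index is one. So this part is a single curve $w\in\Mh(\phi)$.

Put $m=n_{p_i}(\phi)$. For generic data, $w$ meets $\{p_i\}\times\D$ transversely, over $m$ distinct interior points $a_1,\dots,a_m$. The components in the $i$th neck are vertical by Lemma~\ref{lem:limit}. They include a trivial cylinder over each $a_k$, and these account for the whole multiplicity $m$. So the part in $S_i$ passes through $0$ exactly over the points $a_k$.

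This part has no vertical components, since each of these would cover $u_i$ or $v_i$, or would pass through $0$ over a boundary point of $\D$. It is therefore the graph of a holomorphic map $\varphi$ from $\D$ to the closed unit disk, with simple zeros at the $a_k$ and no others.

Identify $\D$ with a half of the unit disk, with its two ends at $\pm1$. Then $\varphi$ is real on the diameter, has modulus one on the semicircle, and satisfies $\varphi(\pm1)=1$. By Schwarz reflection there is exactly one such map:
\[
\varphi(\zeta)=\prod_{k=1}^m\frac{(\zeta-a_k)(\zeta-\bar a_k)}{(1-\bar a_k\zeta)(1-a_k\zeta)} .
\]
It is regular, because the target has complex dimension one and the index $2m$ is non-negative. The formula shows that taking zeros is a local diffeomorphism from the space of such maps to $\mathrm{Sym}^m(\D)$. So the matching condition is transverse.

The boundaries of $w$ and of the maps $\varphi$ stay away from the necks. Thus the gluing theorem along simple Reeb orbits \cite[Appendix A]{Lip} applies, as in \cite[Theorem 5.1]{OS2}. It gives exactly one curve in $\Mh(\phi')$ near each such limit, and with the compactness above this proves the bijection.

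Gluing also identifies the determinant line of $\phi'$ with the product of those of $\phi$ and of the classes on the spheres, up to complex vector spaces coming from the matching. Orient the class of multiplicity $m$ on $S_i$ by the complex orientation of $\mathrm{Sym}^m(\D)$. These orientations are compatible with juxtaposition, and so extend to all $m\in\Z$. A coherent system on the classes $\phi'$ then determines the required system on the classes $\phi$.
\end{proof}

\subsection{Proof of the comparison theorem}
The following statement contains Theorem~\ref{thm:main}(b).

\begin{thm}\label{thm:compare}
For every $N\ge1$, the reduction of $\BCF(X,\tau,\s)$ modulo $I_\tau^N$ is represented by a differential on the free module generated by the points of $\mathbb T_\alpha\cap\mathbb T_\beta$ in the class $\s$. Modulo $I_\tau$, this differential is the one defined in \cite{AE}, for a normalized system of orientations.
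\end{thm}

\begin{proof}
The ring $\PP_\tau/I_\tau^N$ is a quotient of $\Sb_\tau$, since $\la(R)$ is nilpotent in it when $g(R)=1$. By Theorem~\ref{thm:planar}(4) and Lemma~\ref{lem:cliff}(2), we may compute with $H_\cc$ modulo $I_\tau^N+\m^2$. By Lemma~\ref{lem:finite}, only finitely many classes are involved. Take the necks long enough for Lemmas~\ref{lem:limit} and~\ref{lem:count} to apply to them.

Every class which contributes then has $m_i^u=m_i^v$. By \eqref{eq:corner} we conclude the following.
\begin{itemize}
\item The differential $d$ changes none of the coordinates $\theta_i$, $\bar\theta_i$.
\item The map $\Phi_i$ vanishes on generators containing $\bar\theta_i$.
\item The map $\Psi_i$ vanishes on generators containing $\theta_i$.
\end{itemize}
So the projection $\pi_i$ onto the generators containing $\theta_i$ is a chain map, and
\[
\Psi_i\Phi_i=(\Psi_i\Phi_i+\Phi_i\Psi_i)\pi_i\simeq\eta_i\pi_i .
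\]
Hence $e\simeq\pi_1\cdots\pi_h$, and its image on $C(\s)$ is generated by the points $\x\times\tht$ with $\x$ in the class $\s$. This proves the first claim.

By Lemma~\ref{lem:special}, the differential on this summand counts the classes $\phi'$, where $\phi$ has index one. If $\la(\phi)\notin I_\tau$, then $\phi$ satisfies the hypothesis of Lemma~\ref{lem:count}. So modulo $I_\tau$ the differential is $\x\mapsto\sum\#\Mh(\phi)\la(\phi)\y$, for the induced system. This is the formula of \cite{AE}.

It remains to see that the induced system is normalized. Let $R$ be a planar face which is not the only face on its side. By our choice of $H$, the domain $A_R$ contains no other $A_{R'}$. Counting the ends of $\Mh(A_R)$ gives
\[
\sigma(R)\,\n(R)=\sum_{\phi_1+\phi_2=A_R}\#\Mh(\phi_1)\,\#\Mh(\phi_2),
\]
where the $\phi_k$ have index one; see the proof of \cite[Theorem 5.7]{AE}. The same formula holds in $H_\cc$, where the component belonging to $R$ is the special domain $(A_R)'$. For long necks the two sums agree, by Lemmas~\ref{lem:limit} and~\ref{lem:count}. So $\n(R)=1$ in $H$.
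\end{proof}

\begin{remark}
Normalization on $H_\cc$ served only to fix the signs in \eqref{eq:pot}. For another coherent system the monomials of \eqref{eq:pot} may change sign, and $1-\la(R)$ may become $1+\la(R)$, but the arguments are the same. Twisting by $(-1)^{n_\w}$ on $H_\cc$ twists the induced system on $H$ in the same way. By Section~\ref{sub:or}, every coherent system on $H$ is therefore induced. So the complex of \cite{AE} has a lift of this kind whichever system is used to define it.
\end{remark}

\section{Special cases}\label{sec:special}
\subsection{Filling the sutures}
\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Sections~\ref{sec:def} and~\ref{sec:inv} were written for manifolds which are balanced in the wide sense, so only the filling formula remains.

Filling $\gamma_j$ caps off two boundary circles of faces and does not change any genus. So a cut system $\cc$ for $(X,\tau)$ is also one for $(X(j),\tau(j))$. Each face of genus one still has a suture, so $\la_j\mapsto1$ defines a homomorphism $\Sb_\tau\to\Sb_{\tau(j)}$.

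Deleting $z_j$ from an $(\s_\cc,0)$-admissible diagram for $(X,\tau_\cc)$ gives such a diagram for $(X(j),\tau(j)_\cc)$. It has the same moduli spaces and the same normalized systems. Setting $\la_j=1$ therefore carries $d$, $\Phi_i$, $\Psi_i$ and $e$ to the corresponding maps for the filled manifold. The identification $\jmath$ commutes with filling, so the filtrations correspond as well.
\end{proof}

\begin{example}\label{ex:knot}
Let $Y=\Sigma\times[0,1]$, where $\Sigma$ is closed of genus $g\ge2$. Give it no sutures, and put one boundary component on each side. It has the diagram with no curves. Choose $\cc$ so that its $2g$ curves form a basis of $H_1(\Sigma)$.

The special periodic domains of $H_\cc$ are the multiples of one domain of index $2-2g\ne0$. So $H_\cc$ is admissible with respect to $\m$ in every class. Its $2^{2g}$ generators lie in distinct relative $\SpinC$ classes, so $d=0$. By Theorem~\ref{thm:main}(c), the total homology of $\BCF(Y,\emptyset)$ is $\Z$.

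Now take a vertical arc in $Y$ and tie a non-trivial knot in it, inside a small ball. Let $(X,\tau)$ be its complement, with one meridional suture. Then $\A_\tau=\Z$ and $\Sb_\tau=\Z[\la]$. By Theorem~\ref{thm:filling}, the total homology of $\BCF(X,\tau)$ at $\la=1$ is $\Z$. By Theorem~\ref{thm:main}(b), at $\la=0$ it is $\SFH(X,\tau)$.

The manifold $X$ is irreducible and is not a product, since its fundamental group contains the knot group. An irreducible balanced sutured manifold with $\SFH\cong\Z$ is a product \cite[Theorem 9.7]{J2}, \cite{J3}. So the two homologies differ. In particular, $\BCF(X,\tau)$ is not obtained from $\CF(X,\tau)$ by extension of scalars.
\end{example}

\subsection{The curvature and the localization}
\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1) Write $W=W_\tau$. Here $\CF(X,\tau,\s)=E/WE$ for the factorization $E$ of Theorem~\ref{thm:planar}. This complex is acyclic: if $Dx=Wy$, then $Wx=D^2x=WDy$, and so $x=Dy$.

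Suppose that $M/WM\simeq E/WE$, where $M$ is a chain complex of finite type over $\PP_\tau$. Then $W$ acts bijectively on the finitely generated module $H_*(M)$. By Nakayama's lemma, $M$ becomes acyclic after localizing at the maximal ideal $\langle2,\la_1,\dots,\la_\kappa\rangle$, which contains $W$. Reducing successively modulo this regular sequence shows that $M\otimes\Ft$ is acyclic. But its homology is $\SFH(X,\tau,\s;\Ft)\neq0$.

(2) Let $V$ be a solid torus. Let $X$ be the complement in $V\#V$ of an arc joining the two boundary tori, with one meridional suture. Choose $\cc=\{c^-,c^+\}$ so that $c^\pm$ winds $p^\pm\ge1$ times along the core of its solid torus.

Set $\la=1$ and reduce modulo $2$. Then $C_\cc$ becomes the complex of Juh\'asz for $V\#V$, with two sutures parallel to each $c^\pm$. A solid torus with two such sutures has sutured Floer homology of dimension $p^\pm$ \cite[Proposition 9.1]{J3}. The homology of a connected sum is the tensor product of the homologies of the summands with a space of dimension two \cite[Proposition 9.15]{J1}. So the homology of this specialization of $C_\cc$ has dimension $2p^-p^+$.

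This number depends on $\cc$. Hence the complexes $C_\cc$ over $\Z[\la]$ cannot all be sums of four shifted copies of a single complex.
\end{proof}

The hypotheses of (1) hold, for instance, for the complement of the unknot with four meridional sutures. There $W_\tau=\pm(\la_1-\la_3)(\la_2-\la_4)$ and $\SFH$ has rank two.

\end{document}
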